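\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{color}
\definecolor{shadecolor}{gray}{0.90}

\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\CM}{\mathbb{C}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\eu}{\mathbf{eu}}
\newcommand{\ZG}{\mathfrak{Z}}
\newcommand{\pG}{\mathfrak{p}}
\newcommand{\BC}{\mathcal{B}}
\DeclareMathOperator{\Trunc}{Trunc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Equations of the dihedral Calogero-Moser space]
{On the equations of the dihedral Calogero-Moser space
at equal parameters. \\ A proof by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Bonnaf\'e's presentation of the centre of the
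rational Cherednik algebra of a dihedral group, at $t=0$ and equal
parameters. A grading and a rotation determine the relations up to one
scalar, which is found by evaluating at one point.
\end{abstract}

\maketitle

Let $W$ be the dihedral group of order $2d$ and let $Z_c$ be the algebra of
functions on its Calogero-Moser space, for a constant parameter $c$.
Bonnaf\'e found an explicit presentation of $Z_c$~\cite[Theo.~2.9]{B2},
on which the study of the isolated symplectic singularities of~\cite{BBFJLS}
rests. His proof, the only one we know of, establishes a closed formula for
the generators inside the Cherednik algebra, expands their products, and
computes Poisson brackets in order to pass from one relation to the
next~\cite[Prop.~2.4, Cor.~2.5, Prop.~2.6]{B2}. We prove the same theorem,
with the same generators, without any of these three computations
(Theorem~\ref{theo:main}). The relations are obtained as follows:
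\begin{itemize}
\item A grading shows that a relation between invariants of $W$ can only be
deformed by terms whose degree is lower by at least $4$.

\item A rotation of order $2d$ then excludes any such term in the three-term
relations, and allows a single one in the first quadratic relation.

\item The other quadratic relations follow formally from the three-term
relations.

\item The one unknown coefficient is read off from the action of the Euler
element on a Verma module.
\end{itemize}
A count of $2d$ module generators shows that no further relation is needed.
From the theory of Cherednik algebras we use only the three general facts
(F1)--(F3) stated below.

\medskip

The tools are not new. The grading combines the usual bigrading with the twist
by the sign character (see~\cite[\S3.2, \S3.5]{BR}). The rotation is, up to an
element of $W$, the diagram automorphism whose fixed points are deduced from
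the presentation in~\cite[\S4]{B2}. Our contribution is the observation that
these two symmetries force the presentation. The truncation isomorphism of
Lemma~\ref{lem:lift}(a) is due to Bonnaf\'e and Thiel~\cite{BT}.
Lemma~\ref{lem:basis} and the final count follow~\cite[Theo.~2.1]{B1} and its
proof. The character in Lemma~\ref{lem:point} is the central character of one
of Gordon's baby Verma modules~\cite{G}, and Step~3 of the main proof is a
form of the classical Catalan-Vajda identity for second order recurrences.
All of these are proved below.

\bigskip

\noindent{\bfseries\itshape Notation and standard facts.---}
Our conventions are those of~\cite{B2}. Let $V$ be a complex vector space with
basis $(x,y)$, let $(X,Y)$ be the dual basis, and let $\zeta$ be a primitive
$d$-th root of unity. The group $W$ consists of the powers of
$\diag(\zeta,\zeta^{-1})$ and of the reflections
$$s_i=\begin{pmatrix} 0 & \zeta^i \\ \zeta^{-i} & 0 \end{pmatrix},
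\qquad i \in \ZM/d\ZM.$$
We write $S=\CM[V \times V^*]=\CM[x,y,X,Y]$ and $Z_0=S^W$. These algebras are
bigraded, with $x$, $y$ in bidegree $(1,0)$ and $X$, $Y$ in bidegree $(0,1)$.

\begin{center}
\fcolorbox{black}{shadecolor}{\begin{minipage}{0.75\textwidth}
{\bf Hypothesis.} {\it Throughout, $d \ge 2$ and the parameter $c$ takes the
same value $a \in \CM$ on all reflections.}
\end{minipage}}
\end{center}

\noindent The condition $d \ge 2$ is implicit in~\cite[Theo.~2.9]{B2}: for
$d=1$, that statement would give five generators and no relation for an
algebra of Krull dimension $4$.

The rational Cherednik algebra $\Hb_c$ at $t=0$ is the quotient of
$\mathrm{T}(V \oplus V^*) \rtimes W$ by the relations $[x,y]=[X,Y]=0$ and
\begin{equation}
[x,X]=[y,Y]=-a\sum_i s_i,\quad [x,Y]=a\sum_i \zeta^{-i}s_i,\quad
[y,X]=a\sum_i \zeta^i s_i. \tag{H}
\end{equation}
Its centre is $Z_c$. We filter $\Hb_c$ by putting $V \oplus V^*$ in degree $1$
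and $W$ in degree $0$. The {\it symbol} of a non-zero element is its leading
term in $\gr \Hb_c$. The following facts are special cases of results valid
for every reflection group.
\begin{itemize}
\item[(F1)] $\gr \Hb_c=S \rtimes W$ \cite[Theo.~1.3 and the remark following
it]{EG}. So each $h \in \Hb_c$ is uniquely a sum $\sum_{w \in W} h_w w$ with
$h_w \in S$, monomials being written with $x$, $y$ to the left of $X$, $Y$.
We put $\Trunc_c(h)=h_1$.

\item[(F2)] $\gr Z_c=Z_0$ \cite[Theo.~3.3]{EG}. In particular, $Z_c$ is a
domain.

\item[(F3)] The elements $q=xy$, $Q=XY$ and $\eu=xX+yY+a\sum_i s_i$ of $\Hb_c$
are central. This is checked at once from~(H); see also~\cite[\S3.6]{G}
and~\cite[\S3.3, \S4.1]{BR}.
\end{itemize}

\section{The invariant algebra $Z_0$}

\subsection{Two identities}
Consider the invariants
$$q_0=xy,\quad Q_0=XY,\quad \eu_0=xX+yY,\quad
\ab_{i,0}=x^{d-i}Y^i+y^{d-i}X^i\quad (0 \le i \le d),$$
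of respective bidegrees $(2,0)$, $(0,2)$, $(1,1)$ and $(d-i,i)$. Expanding the
products gives
\begin{equation}\label{eq:lin0}
\eu_0\,\ab_{i,0}=q_0\,\ab_{i+1,0}+Q_0\,\ab_{i-1,0}\qquad (1 \le i \le d-1),
\end{equation}
\begin{equation}\label{eq:quad0}
\ab_{0,0}\,\ab_{2,0}-\ab_{1,0}^2=q_0^{d-2}(xX-yY)^2
=q_0^{d-2}(\eu_0^2-4q_0Q_0).
\end{equation}

\subsection{A rotation of order $2d$}
Choose a primitive $2d$-th root of unity $\xi$ with $\xi^2=\zeta$, and put
$\rho=\diag(\xi,\xi^{-1})$. Then $\rho s_i\rho^{-1}=s_{i+1}$, and $\rho$
multiplies the monomial $x^ky^lX^mY^n$ by $\xi^{k-l-m+n}$. In particular, it
fixes $q_0$, $Q_0$ and $\eu_0$, and it changes the sign of each $\ab_{i,0}$.

\begin{lem}\label{lem:rho}
Let $f \in S$.
\begin{itemize}
\item[(a)] If $\rho(f)=-f$ and $\deg f<d$, then $f=0$.
\item[(b)] If $\rho(f)=f$ and $f$ has bidegree $(2d-4,0)$, then
$f \in \CM\, q_0^{d-2}$.
\end{itemize}
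\end{lem}

\begin{proof}
In (a), a monomial of $f$ would satisfy $k-l-m+n \equiv d \pmod{2d}$ and
$|k-l-m+n|<d$, which is impossible. In (b), a monomial $x^ky^l$ of $f$
satisfies $k \equiv l \pmod{2d}$ and $k+l=2d-4$, so $k=l=d-2$.
\end{proof}

\subsection{A basis}
The next lemma is used only to show that the list of relations is complete.

\begin{lem}\label{lem:basis}
The elements $q_0$, $Q_0$, $\ab_{0,0}$, $\ab_{d,0}$ are algebraically
independent, and $Z_0$ is a free module over the algebra $P$ they generate,
with basis $(1,\eu_0,\dots,\eu_0^d,\ab_{1,0},\dots,\ab_{d-1,0})$.
\end{lem}

\begin{proof}
The only common zero of these four elements is the origin, so they form a
homogeneous system of parameters of $S$. Hence $S$ and its direct summand
$Z_0$ are graded free $P$-modules. If $\pG$ denotes the augmentation ideal of
$P$, it suffices to show that our family is a basis of
$Z_0/\pG Z_0=(S/\pG S)^W$. Now
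$$S/\pG S=\CM[x,y]/(xy,x^d+y^d) \otimes \CM[X,Y]/(XY,X^d+Y^d).$$
The first factor has a basis made of $1$, the $x^k$ and $y^k$ for $0<k<d$, and
$x^d=-y^d$; likewise for the second. So the fixed space of
$\diag(\zeta,\zeta^{-1})$ has the basis
$$1,\ x^d,\ X^d,\ x^dX^d\qquad\text{and}\qquad
x^kX^k,\ y^kY^k,\ x^{d-k}Y^k,\ y^{d-k}X^k\quad (0<k<d).$$
The reflection $s_0$ exchanges $x$ with $y$ and $X$ with $Y$. Therefore
$(S/\pG S)^W$ has a basis made of $1$, the $\ab_{k,0}$ for $0<k<d$, and the
$x^kX^k+y^kY^k$ for $0<k \le d$. The latter are the $\eu_0^k$, since $xy=0$ in
$S/\pG S$.
\end{proof}

\section{The centre at equal parameters}

\subsection{Lifting invariants}
Let $\rho$ act naturally on $V \oplus V^*$ and by conjugation on $W$. This
preserves the relations~(H), so $\rho$ is an automorphism of $\Hb_c$. It is
here that the equality of the parameters matters.

\begin{lem}\label{lem:lift}
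{\rm (a)} The map $\Trunc_c$ restricts to a $\rho$-equivariant linear
isomorphism $Z_c \to Z_0$. Denote its inverse by $f \mapsto \hat f$. If
$f \neq 0$ is homogeneous, then $\hat f$ has symbol $f$.

{\rm (b)} Let $f_1,\dots,f_r \in Z_0$ be non-zero bihomogeneous elements whose
product has bidegree $(m,n)$. Then
$\Trunc_c(\hat f_1\cdots \hat f_r)-f_1\cdots f_r$ is a sum of terms of
bidegrees $(m-2k,n-2k)$ with $k \ge 1$.
\end{lem}

\begin{proof}
(a) The map $\Trunc_c$ commutes with $\rho$ and with conjugation by $W$; in
particular, it sends $Z_c$ into $Z_0$. By~(F2), the symbol of a non-zero
$z \in Z_c$ involves no group element other than $1$, so it is the top degree
part of $\Trunc_c(z)$. This gives injectivity and the last assertion.
Surjectivity follows by induction on the degree, since by~(F2) every non-zero
homogeneous invariant is the symbol of a central element.

(b) Let $\Lambda=\ZM^2/\ZM(2,2)$, a group in which $(1,1)$ has order $2$.
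Grade $\mathrm{T}(V \oplus V^*) \rtimes W$ by $\Lambda$, with $V$ in degree
$(1,0)$, $V^*$ in degree $(0,1)$, the reflections in degree $(1,1)$ and the
other elements of $W$ in degree $0$. The defining relations of $\Hb_c$ are
homogeneous, so $\Hb_c$ and its centre are $\Lambda$-graded. The map
$\Trunc_c$ respects the $\Lambda$-gradings, hence so does $f \mapsto \hat f$.
It follows that only the bidegrees $(m-2k,n-2k)$, with $k \in \ZM$, occur in
$\Trunc_c(\hat f_1\cdots \hat f_r)$. The top degree part of this polynomial is
the symbol of $\hat f_1\cdots \hat f_r$, which is $f_1\cdots f_r$.
\end{proof}

By~(F3), the lifts of $q_0$, $Q_0$ and $\eu_0$ are $q$, $Q$ and $\eu$. For
$0 \le i \le d$, let $\ab_i \in Z_c$ be the lift of $\ab_{i,0}$. These are the
elements used in~\cite[\S2]{B2}. By Lemma~\ref{lem:lift}(a), $\rho$ fixes $q$,
$Q$ and $\eu$, and $\rho(\ab_i)=-\ab_i$.

\subsection{A point of the Calogero-Moser space}

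\begin{lem}\label{lem:point}
There is a morphism of algebras $\chi : Z_c \to \CM$ which sends $\eu$ to $da$
and sends $q$, $Q$, $\ab_0,\dots,\ab_d$ to $0$.
\end{lem}

\begin{proof}
Let $M=\Hb_c \otimes_{\CM[X,Y] \rtimes W} \CM$, where $X$ and $Y$ act on $\CM$
by $0$ and $W$ acts trivially. By~(F1), $M$ is free of rank one over
$\CM[x,y]$. So $Z_c$ acts on the line $M/(xM+yM)$, through the character
$\chi(z)=\sum_{w \in W} z_w(0)$. This formula gives the values at $q$, $Q$ and
$\eu$. It also shows that $\chi \circ \rho=\chi$, whence $\chi(\ab_i)=0$.
\end{proof}

\subsection{Presentation}
As in~\cite[(1.4)]{B2}, let $\Psi_k \in \CM[T,T',T'']$ be given by
$$\Psi_0=1,\qquad \Psi_1=T,\qquad \Psi_{k+1}=T\Psi_k-T'T''\Psi_{k-1}.$$
Thus $\Psi_k$ is homogeneous of degree $k$ and $\Psi_k(T,0,0)=T^k$.

\begin{theo}[Bonnaf\'e]\label{theo:main}
As a commutative algebra, $Z_c$ is presented by the generators $q$, $Q$,
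$\eu$, $\ab_0,\dots,\ab_d$ and the relations
\begin{equation}
\eu\,\ab_i=q\,\ab_{i+1}+Q\,\ab_{i-1} \tag{$\ZG_i$}
\end{equation}
for $1 \le i \le d-1$, and
\begin{equation}
\ab_{i-1}\ab_{j+1}-\ab_i\ab_j=
(\eu^2-4qQ-d^2a^2)\,q^{d-j-1}Q^{i-1}\,\Psi_{j-i}(\eu,q,Q) \tag{$\ZG_{i,j}$}
\end{equation}
for $1 \le i \le j \le d-1$.
\end{theo}

\begin{proof}
{\it Step 1: the relations $(\ZG_i)$.} Let
$f=\Trunc_c(\eu\,\ab_i-q\,\ab_{i+1}-Q\,\ab_{i-1})$. The
identity~\eqref{eq:lin0} has total degree $d+2$, so $\deg f \le d-2$ by
Lemma~\ref{lem:lift}(b). As $\rho(f)=-f$, Lemma~\ref{lem:rho}(a) gives $f=0$.
Since $\Trunc_c$ is injective on $Z_c$, this proves $(\ZG_i)$.

\medskip

{\it Step 2: the first quadratic relation, up to a scalar.} Put
$\Delta_{i,j}=\ab_{i-1}\ab_{j+1}-\ab_i\ab_j$ for $1 \le i \le d-1$ and
$0 \le j \le d-1$, and let
$$g=\Trunc_c\bigl(\Delta_{1,1}-q^{d-2}(\eu^2-4qQ)\bigr).$$
The identity~\eqref{eq:quad0} has bidegree $(2d-2,2)$, so $g$ has bidegree
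$(2d-4,0)$ by Lemma~\ref{lem:lift}(b). As $\rho(g)=g$, Lemma~\ref{lem:rho}(b)
shows that $g$ is a scalar multiple of $q_0^{d-2}=\Trunc_c(q^{d-2})$. Hence
there is $\kappa \in \CM$ such that
\begin{equation}\label{eq:first}
\Delta_{1,1}=(\eu^2-4qQ-\kappa)\,q^{d-2}.
\end{equation}

\medskip

{\it Step 3: the other quadratic relations.} For $2 \le j \le d-1$, use
$(\ZG_j)$ and $(\ZG_{j-1})$ to rewrite $q\,\ab_{j+1}$ and $q\,\ab_j$. This
gives
$$q\,\Delta_{i,j}=\eu\,\Delta_{i,j-1}-Q\,\Delta_{i,j-2}.$$
Since $\Delta_{i,i-1}=0$, induction on $j$ yields
$q^{j-i}\Delta_{i,j}=\Psi_{j-i}(\eu,q,Q)\,\Delta_{i,i}$ for $j \ge i$. For
$j=i \ge 2$, the same formula reads
$q\,\Delta_{i,i}=Q\,\Delta_{i-1,i-1}$, because
$\Delta_{i,i-2}=-\Delta_{i-1,i-1}$. Therefore
$$q^{j-1}\Delta_{i,j}=Q^{i-1}\,\Psi_{j-i}(\eu,q,Q)\,\Delta_{1,1}
\qquad (1 \le i \le j \le d-1).$$
Substituting~\eqref{eq:first} and cancelling $q^{j-1}$ in the domain $Z_c$, we
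obtain
\begin{equation}\label{eq:all}
\Delta_{i,j}=(\eu^2-4qQ-\kappa)\,q^{d-j-1}Q^{i-1}\,\Psi_{j-i}(\eu,q,Q).
\end{equation}

\medskip

{\it Step 4: the value of $\kappa$.} Apply the character $\chi$ of
Lemma~\ref{lem:point} to~\eqref{eq:all}, with $(i,j)=(1,d-1)$. The result is
$$0=(d^2a^2-\kappa)(da)^{d-2},$$
so $\kappa=d^2a^2$ if $a \neq 0$. If $a=0$, then $\Hb_c=S \rtimes W$, every
invariant is its own lift, and $\kappa=0$ by~\eqref{eq:quad0}. Thus
$(\ZG_{i,j})$ holds in all cases.

\medskip

{\it Step 5: there are no other relations.} Let $R$ be the algebra defined by
the presentation, with generators denoted by the same letters. The previous
steps provide a morphism $R \to Z_c$. Put
$\BC=(1,\eu,\dots,\eu^d,\ab_1,\dots,\ab_{d-1})$, and consider the products of
a member of $\BC$ by a monomial in $q$, $Q$, $\ab_0$, $\ab_d$. Their images
form a basis of $Z_c$, because the symbols of these images form a basis of
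$\gr Z_c=Z_0$ by Lemma~\ref{lem:basis}. So it is enough to show that these
products span $R$.

Filter $R$ by putting $q$, $Q$, $\eu$ in degree $2$ and the $\ab_i$ in degree
$d$. Their classes generate $\gr R$ and satisfy the relations of the theorem
with $a$ replaced by $0$. By the graded Nakayama lemma, we only need to show
that $\BC$ spans $\bar R=(\gr R)/(q,Q,\ab_0,\ab_d)$. In $\bar R$, the relations
read, for $1 \le i \le j \le d-1$,
$$\eu\,\ab_i=0\qquad\text{and}\qquad
\ab_i\ab_j=
\begin{cases}
-\eu^d & \text{if $(i,j)=(1,d-1)$,}\\
\ab_{i-1}\ab_{j+1} & \text{otherwise.}
\end{cases}$$
Moving the two indices apart until they reach $(1,d-1)$, or until one of them
reaches $0$ or $d$, we find that $\ab_i\ab_j$ is $-\eu^d$ or $0$. Moreover
$\eu^{d+1}=-\eu\,\ab_1\ab_{d-1}=0$. So the span of $\BC$ contains $1$ and is
stable under multiplication by the generators of $\bar R$. It is therefore
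equal to $\bar R$.
\end{proof}

\end{document}
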